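# A renewal-equation proof of the limit theorems for local times of the infinite-horizon Lorentz gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pène's joint functional limit theorem for Birkhoff sums of the periodic Lorentz gas with infinite horizon, and of its abstract version. We replace the method of moments by one recursion for the Laplace transform. In a suitable norm, this recursion gives a uniform bound and reduces to a scalar renewal equation, which identifies the limit.

## 1. Background and results

### Previous work

For Markov processes, the limit law of occupation times is due to Darling and Kac [DK]. The zero-mean case goes back to Dobrushin [Do] and Kesten [Ke]. For the finite-horizon Lorentz gas, the corresponding results are due to Dolgopyat, Szász and Varjú [DSV] and to Pène and Thomine [PT].

In infinite horizon, Szász and Varjú [SV] proved the local limit theorem and the spectral estimates behind it. From these estimates, Pène [P] obtained Theorems 1 and 2 below by the method of moments. Hers are the strongest results, and the simplest proof, that I know. I have not been able to search the later literature.

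### The limit process

Fix $d\in\{1,2\}$, $\alpha\in[d,2]$ and $\phi>0$, and put $\gamma=1-d/\alpha$.

* If $\gamma>0$, take a centred real $\alpha$-stable process whose time-one density at $0$ is $\phi$. Let $\mathcal L$ be $\gamma$ times its local time (occupation density) at $0$. Put $\kappa(ds)=\phi\gamma s^{\gamma-1}ds$.
* If $\gamma=0$, let $\mathcal L_t=\phi\mathcal E$ for all $t>0$, with $\mathcal E$ standard exponential. Put $d\mathcal L=\phi\mathcal E\delta_0$ and $\kappa=\phi\delta_0$.

For bounded, compactly supported $c$ on $[0,\infty)$,

$$
\frac1{q!}\,\mathbb E\Big(\int c\,d\mathcal L\Big)^q=J_q(\kappa):=\int\prod_{i=1}^q c(s_1+\dots+s_i)\,\kappa(ds_1)\cdots\kappa(ds_q). \tag{1}
$$

For $\gamma>0$ this is Kac's moment formula [FP]. For $\gamma=0$ it says $\mathbb E\,\mathcal E^q=q!$. In particular, $\mathcal L_1/\phi$ has the Mittag-Leffler law of index $\gamma$ and mean one.

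Let $B$ be a standard Brownian motion independent of $\mathcal L$. *Functional convergence* means convergence in law in $D([t_0,K],\mathbb R^2)$ for every $K>t_0$. Here $t_0=0$ if $\gamma>0$, and $t_0>0$ is arbitrary if $\gamma=0$.

### The Lorentz gas

Let $(M,T,\mu)$ be the collision map of the $\mathbb Z^d$-periodic Lorentz gas considered in [P]. The obstacles are locally finite and convex, with disjoint closures and $C^3$ boundaries of nonzero curvature. There are $d$ non-parallel unbounded collision-free lines. The cells $\mathcal C_a$, $a\in\mathbb Z^d$, have measure one. Put

$$\alpha=2,\qquad \mathfrak a_k=\max(1,\sqrt{k\log k}),\qquad A_n=\sum_{k=1}^n\mathfrak a_k^{-d}.$$

The cell label after $k$ collisions, divided by $\mathfrak a_k$, has a nondegenerate limit law $N(0,\Sigma)$ [SV]. Let $\phi$ be its density at $0$.

**Theorem 1.** *Let $g\in L^1(\mu)$. Let $f$ take the constant value $f(a)$ on each $\mathcal C_a$, with $\sum_a f(a)=0$ and $\sum_a(1+|a|)^\eta|f(a)|<\infty$ for some $\eta>1-d/2$. Then $\sigma^2=\sum_{k\in\mathbb Z}\int f\cdot f\circ T^k\,d\mu$ converges absolutely and is nonnegative. Under every probability absolutely continuous with respect to $\mu$, we have the functional convergence*

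$$
\Big(\frac1{A_n}\sum_{k=0}^{\lfloor nt\rfloor-1}g\circ T^k,\ \frac1{\sqrt{A_n}}\sum_{k=0}^{\lfloor nt\rfloor-1}f\circ T^k\Big)\Longrightarrow\big(\mu(g)\mathcal L_t,\ \sigma B_{\mathcal L_t}\big).
$$

*For the flow, let $\mathcal N_t(a)$ count the collisions in $\mathcal C_a$ up to time $t$, and let $\bar\tau$ be the mean free flight time. Under every absolutely continuous initial law, we have the functional convergence*

$$
\Big(\frac{\mathcal N_{nt}(0)}{A_n},\ \frac{\sum_a f(a)\mathcal N_{nt}(a)}{\sqrt{A_n}}\Big)\Longrightarrow\big(\mathcal L_{t/\bar\tau},\ \sigma B_{\mathcal L_{t/\bar\tau}}\big).
$$

This covers Theorems 1.1, 1.3 and 1.4 of [P], with the normalising constants for $d=1$ corrected. In that case $\mathcal L_1$ has the law of $\phi\sqrt{\pi/2}\,|Z|$, with $Z$ standard normal. The factor $\sqrt{\pi/2}$ is omitted in [P, Theorem 1.1], but it is forced by $\mathbb E\mathcal L_1=\phi$ and agrees with [P, Theorem 2.3].

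### The abstract theorem

Let $(\Delta,F,\nu)$ be a probability-preserving system with transfer operator $P$. Given $\Psi:\Delta\to\mathbb Z^d$, put

$$S_k=\sum_{j=0}^{k-1}\Psi\circ F^j,\qquad Q_k(a)x=P^k(1_{\{S_k=a\}}x).$$

Let $(\mathfrak a_k)$ be positive and regularly varying of index $1/\alpha$. Fix $(\alpha-d)/2<\eta\le1$, and put

$$r_k=\mathfrak a_k^{-d},\qquad r'_k=\mathfrak a_k^{-d-\eta},\qquad r''_k=\mathfrak a_k^{-d-2\eta},\qquad A_n=\sum_{k=1}^n r_k.$$

Assume $A_n\to\infty$. Assume also that on some Banach space with $\mathbf 1\in\mathcal B\hookrightarrow L^1(\nu)$, uniformly in $k\ge1$ and $a,b\in\mathbb Z^d$:

* **(H1)** $\|Q_k(b)\|\le Cr_k$.
* **(H2)** $\|Q_k(b-a)-Q_k(b)\|\le C|a|^\eta r'_k$.
* **(H3)** $\|Q_k(b-a)-Q_k(b)-Q_k(-a)+Q_k(0)\|\le C|a|^\eta|b|^\eta r''_k$.
* **(H4)** $\|Q_k(0)-\phi r_k\,\nu(\cdot)\mathbf 1\|_{\mathcal B\to L^1}=o(r_k)$.

These are the hypotheses of [P], required here for just one $\eta$. For $v$ on $\mathbb Z^d$ with values in $\mathbb R$ or $\mathcal B$, write

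$$\bar v=\sum_a v(a),\qquad \|v\|_\eta=\sum_a(1+|a|)^\eta\|v(a)\|.$$

**Theorem 2.** *Let $f,g:\mathbb Z^d\to\mathbb R$ satisfy $\|f\|_\eta+\|g\|_\eta<\infty$ and $\bar f=0$. Then*

$$\sigma^2=\overline{f^2}+2\sum_{l\ge1}\chi_l,\qquad \chi_l=\sum_{a,b}f(a)f(b)\,\nu(S_l=b-a),$$

*converges absolutely in $l$ and is nonnegative, and we have the functional convergence*

$$X_n(t):=\Big(\frac1{A_n}\sum_{1\le k\le nt}g(S_k),\ \frac1{\sqrt{A_n}}\sum_{1\le k\le nt}f(S_k)\Big)\Longrightarrow(\bar g\,\mathcal L_t,\ \sigma B_{\mathcal L_t}).$$

*The Laplace transforms of the finite-dimensional marginals converge near the origin. In particular, all mixed moments converge.*

Since $f$ and $g$ are bounded, summing over $0\le k<\lfloor nt\rfloor$ gives the same limits. So this covers Theorems 2.3 and 2.6 of [P]. When $\alpha=d=1$, time $0$ must be excluded, as it is in the proof in [P].

### What is new

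The contribution is the proof. Convergence of Laplace transforms is a by-product.

The proof in [P] expands each moment into exponentially many operator products and classifies the negligible ones. It then counts pairings and coincident times, partly using [PT], and repeats the analysis for joint moments. None of these steps occurs here. All cancellations are recorded by the single norm

$$\|\bar v\|+A_n^{-1/2}\|v\|_\eta,$$

and both observables and all times are treated together.

The recursion is a discrete Feynman–Kac identity in the tradition of [DK], and absorbing a small potential is the idea of Khasminskii's lemma. The hypotheses (H1)–(H4) and their Fourier derivation are Pène's; the derivation is included in Section 3. No result of [P] or [PT] is used.

## 2. Proof of Theorem 2

Replacing $(\mathfrak a_k)$ by an equivalent sequence, we may assume it is nondecreasing. Fix an integer $K\ge1$ and put $\varepsilon=A_n^{-1/2}$, with $n$ large enough that $\varepsilon\le1$. Uniformly over sets $J$ of at most $Kn$ positive integers,

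$$
\sum_{l\in J}r_l\le K\varepsilon^{-2},\qquad \sum_{l\in J}r'_l=o(\varepsilon^{-1}),\qquad \sum_{l\ge1}r''_l<\infty. \tag{2}
$$

The first bound follows from monotonicity, and the third from $d+2\eta>\alpha$. For the second, use $r'_l=\sqrt{r_lr''_l}$. By Cauchy–Schwarz, the terms $l>m$ contribute at most $\varepsilon^{-1}(K\sum_{l>m}r''_l)^{1/2}$, and $m$ is arbitrary. Also, since $A_n\to\infty$, any sequence that is $o(r_l)$ has sum $o(\varepsilon^{-2})$ over $J$.

### Step 1. Two kernel estimates

Put $h=|f|+|g|$. For $v:\mathbb Z^d\to\mathcal B$ with $\|v\|_\eta<\infty$, let $(Q_l*v)(b)=\sum_aQ_l(b-a)v(a)$. Then

$$
(Q_l*v)(b)-Q_l(0)\bar v=\sum_a\big[Q_l(b-a)-Q_l(b)\big]v(a)+\big[Q_l(b)-Q_l(0)\big]\bar v. \tag{3}
$$

By (H2), the first term on the right is $O(r'_l\|v\|_\eta)$, uniformly in $b$. By (H1) and (H2), $\|Q_l(b)-Q_l(0)\|/r_l$ is uniformly bounded and tends to $0$ for each $b$. Dominated convergence in $b$ gives

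$$
\big\|h\,\big(Q_l*v-Q_l(0)\bar v\big)\big\|_\eta\le Cr'_l\|v\|_\eta+o(r_l)\|\bar v\|. \tag{4}
$$

Next, multiply (3) by $f(b)$ and sum over $b$. With $R_lv=\sum_{a,b}f(b)[Q_l(b-a)-Q_l(b)]v(a)$, we get

$$
\overline{f\,(Q_l*v)}=R_lv+O(r'_l\|\bar v\|),\qquad \|R_lv\|\le Cr''_l\|v\|_\eta. \tag{5}
$$

The first relation uses $\bar f=0$ and (H2). For the second, $\bar f=0$ lets us add $Q_l(0)-Q_l(-a)$ inside the bracket and apply (H3).

Finally, for $x\in\mathcal B$ put $D_lx=R_l(fx)$. Using $\bar f=0$ again,

$$D_lx=\sum_{a,b}f(a)f(b)Q_l(b-a)x .$$

So $D_l$ has norm $O(r''_l)$ on $\mathcal B$, is bounded on $L^1$, and satisfies $\nu(D_l\mathbf 1)=\chi_l$. In particular, $\sum|\chi_l|<\infty$.

### Step 2. The recursion and a uniform bound

Let $I$ be an interval of at most $Kn$ positive integers. Let $\theta_k,\lambda_k\in[-\delta,\delta]$ vanish for $k\notin I$, where $\delta\le1$. All constants and $o(1)$ terms in this step are uniform in these choices. Put $W_{-1}=0$, $W_0=1$, and

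$$W_k=\exp\sum_{j=1}^k(\varepsilon\theta_jf+\varepsilon^2\lambda_jg)(S_j),\qquad W=W_{\max I}.$$

We study $\nu(W)$ through the increments

$$v_k(b)=P^k\big((W_k-W_{k-1})1_{\{S_k=b\}}\big).$$

We have $v_0=1_{\{0\}}\mathbf 1$, $v_k=0$ for $k\notin I\cup\{0\}$, and $\nu(W)=\sum_{k\ge0}\nu(\bar v_k)$.

For $k\ge1$,

$$W_k-W_{k-1}=V_k(S_k)\sum_{0\le j<k}(W_j-W_{j-1}),$$

where, pointwise on $\mathbb Z^d$,

$$
V_k=e^{\varepsilon\theta_kf+\varepsilon^2\lambda_kg}-1=\varepsilon\theta_kf+\varepsilon^2\big(\lambda_kg+\tfrac12\theta_k^2f^2\big)+O(\varepsilon^3h). \tag{6}
$$

Since $S_k=S_j+S_{k-j}\circ F^j$, every $y\in L^1$ satisfies

$$P^k(y1_{\{S_k=b\}})=\sum_aQ_{k-j}(b-a)P^j(y1_{\{S_j=a\}}).$$

Taking $y=W_j-W_{j-1}$ gives the exact recursion

$$
v_k=V_ku_k,\qquad u_k=\sum_{0\le j<k}Q_{k-j}*v_j\qquad(k\ge1). \tag{7}
$$

By (H1) and induction, each $\|v_k\|_\eta$ is finite. Define

$$N=\sum_{k\ge0}\big(\|\bar v_k\|+\varepsilon\|v_k\|_\eta\big),\qquad x_k=\varepsilon^2\sum_{0\le j<k}Q_{k-j}(0)\bar v_j\in\mathcal B,$$

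so that $x_k=0$ for $k\le0$. Then $\|\mathbf 1\|\le N<\infty$, and $\sum_{k\in I}\|x_k\|\le CN$ by (2).

Write $y_k\approx z_k$ if $\sum_{k\in I}\|y_k-z_k\|=o(1)N$, using $\|\cdot\|_\eta$ for functions on $\mathbb Z^d$. Apply (4) and (5) with $v=v_j$ and $l=k-j$, and sum using (2). This gives

$$\varepsilon^2hu_k\approx hx_k,\qquad \varepsilon\,\overline{fu_k}\approx\sum_{0\le j<k}R_{k-j}(\varepsilon v_j).$$

The first relation remains true if $h$ is replaced by functions bounded in modulus by $Ch$. Use it with $V_k/\varepsilon$ and with $(V_k-\varepsilon\theta_kf)/\varepsilon^2$. By (6) and (7),

$$
\varepsilon v_k\approx\theta_kfx_k \tag{8}
$$

and

$$\bar v_k\approx\big(\lambda_k\bar g+\tfrac12\theta_k^2\overline{f^2}\big)x_k+\theta_k\sum_{0\le j<k}R_{k-j}(\varepsilon v_j).$$

Since $\sum r''_l<\infty$, we may substitute (8) in the last sum. The term $j=0$ contributes only $O(\varepsilon)$ in total. Hence

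$$
\bar v_k\approx\big(\lambda_k\bar g+\tfrac12\theta_k^2\overline{f^2}\big)x_k+\theta_k\sum_{l\ge1}D_l(\theta_{k-l}x_{k-l}). \tag{9}
$$

Summing the norms in (8) and (9) gives $N\le2\|\mathbf 1\|+(C\delta+o(1))N$. Fix $\delta$ with $C\delta\le\frac12$. For all large $n$ we obtain

$$
N\le C,\qquad\text{and therefore}\qquad \nu(W)\le C. \tag{10}
$$

### Step 3. The scalar renewal equation

Fix $t_1,\dots,t_m\in(0,K]$. Let

$$\lambda=\sum_i\lambda^{(i)}1_{[0,t_i]},\qquad \theta=\sum_i\theta^{(i)}1_{[0,t_i]},\qquad c=\bar g\lambda+\tfrac12\sigma^2\theta^2,$$

with real coefficients so small that $|\lambda|,|\theta|\le\delta$ and $\phi K|c|\le\frac12$. Apply Step 2 with $I=\{1,\dots,Kn\}$ and $(\lambda_k,\theta_k)=(\lambda(k/n),\theta(k/n))$ on $I$. Then $\nu(W)$ is the Laplace transform of $(X_n(t_i))_{i\le m}$ at $(\lambda^{(i)},\theta^{(i)})_{i\le m}$.

Put

$$p_k=\nu(\bar v_k),\qquad \rho_k=\phi\varepsilon^2\sum_{0\le j<k}r_{k-j}p_j.$$

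By (10), the sums $\sum|p_k|$, $\sum_I|\rho_k|$ and $\sum_I\|x_k\|$ are bounded. By (H4) and (10),

$$\sum_{k\in I}\|x_k-\rho_k\mathbf 1\|_{L^1}\to0.$$

Since $(r_l)$ is monotone, $(\rho_k)$ has supremum norm and total variation $O(\varepsilon^2)$. So does $(\theta_k\rho_k)$, because $\theta$ is a fixed step function. Thus, for each fixed $l$,

$$\sum_{k\in I}\|\theta_{k-l}x_{k-l}-\theta_k\rho_k\mathbf 1\|_{L^1}\to0.$$

Since $D_l$ is bounded on $L^1$, it follows that

$$\sum_{k\in I}\big|\nu\big(D_l(\theta_{k-l}x_{k-l})\big)-\chi_l\theta_k\rho_k\big|\to0 .$$

The bound for $D_l$ on $\mathcal B$ shows that this last sum is at most $Cr''_l$. We may therefore integrate (9) and use dominated convergence in $l$, obtaining

$$
p_0=1,\qquad \sum_{k\in I}\big|p_k-c(k/n)\rho_k\big|\to0. \tag{11}
$$

This is an approximate renewal equation. The linear map $G:p\mapsto(c(k/n)\rho_k)_k$ has norm at most $\frac12$ on $\ell^1(\{0,\dots,Kn\})$, and (11) says $p=1_{\{0\}}+Gp+o(1)$ in that space. So $p=\sum_qG^q1_{\{0\}}+o(1)$. Summing the coordinates gives

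$$\nu(W)=\sum_{q\ge0}J_q(\kappa_n)+o(1),\qquad \kappa_n=\frac\phi{A_n}\sum_{l=1}^{Kn}r_l\,\delta_{l/n},$$

with $J_q$ as in (1), $J_0=1$, and $|J_q(\kappa_n)|\le2^{-q}$.

By Karamata's theorem, $A_{\lfloor nt\rfloor}/A_n\to t^\gamma$ for $t>0$. Hence $\kappa_n\to\kappa$ weakly on $[0,K]$. The integrand of $J_q$ is continuous off the hyperplanes $s_1+\dots+s_j=t_i$, which are $\kappa^{\otimes q}$-null. Therefore

$$
\nu(W)\longrightarrow\sum_{q\ge0}J_q(\kappa)=\mathbb E\exp\int\big(\bar g\lambda+\tfrac12\sigma^2\theta^2\big)\,d\mathcal L. \tag{12}
$$

The equality is (1), and applying (1) to $|c|$ justifies exchanging sum and expectation.

Take $\lambda=0$ and average (12) over $\pm\theta$. Since $\cosh\ge1$, the limit is at least $1$, which forces $\sigma^2\ge0$. Conditioning on $\mathcal L$ now shows that the right side of (12) equals

$$\mathbb E\exp\sum_i\big(\lambda^{(i)}\bar g\,\mathcal L_{t_i}+\theta^{(i)}\sigma B_{\mathcal L_{t_i}}\big).$$

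Thus the Laplace transforms converge near the origin. By the continuity theorem for moment generating functions, the finite-dimensional laws and all their moments converge.

### Step 4. Tightness

**Case $\gamma>0$.** Apply (10) with $n$ replaced by $m$, with $I$ any interval of $m$ positive integers, and with $(\theta_k,\lambda_k)=(\pm\delta,0)$ or $(0,\pm\delta)$ on $I$. For every $q\ge1$ this gives

$$\nu\Big(\Big|\sum_{k\in I}f(S_k)\Big|^{2q}\Big)+\nu\Big(\Big|\sum_{k\in I}g(S_k)\Big|^{q}\Big)\le C_qA_m^q.$$

For the finitely many small $m$ not covered by (10), this holds because $f$ and $g$ are bounded.

By regular variation, $A_m/A_n\le C(m/n)^{\gamma/2}$ for $1\le m\le Kn$. Taking $q>2/\gamma$, Kolmogorov's criterion shows that the polygonal interpolations of $X_n$ are tight. They differ from $X_n$ uniformly by $O(\varepsilon)$.

**Case $\gamma=0$.** The limit is constant on $[t_0,K]$, so it suffices to show that $\sup_{t_0\le t\le K}|X_n(t)-X_n(t_0)|\to0$ in probability. Let $I=(t_0n,Kn]\cap\mathbb Z$. By (H1) and slow variation of $A_n$,

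$$
\nu\Big(\sum_{k\in I}h(S_k)\Big)\le C\sum_{k\in I}r_k=o(A_n). \tag{13}
$$

This handles the first coordinate. It also handles the second whenever $\sum_Ir_k=o(\sqrt{A_n})$. That includes the planar Lorentz gas, where $\sum_Ir_k=O(1/\log n)$. The remaining abstract case is not needed for Theorem 1 and is treated in Section 4. ∎

## 3. Proof of Theorem 1

### Cited results

We use the same external inputs as [P].

**(a)** The system $(M,T,\mu)$ is conservative and ergodic (see [SV] and its references).

**(b)** ([Y], [C], [SV].) There are a quotient Young tower $(\Delta,F,\nu)$ and a function $\Psi$ such that $(S_k)$ has the law of the sequence of cell labels under $\mu|_{\mathcal C_0}$. Young's weighted Lipschitz space satisfies $\mathbf 1\in\mathcal B\hookrightarrow L^1(\nu)$. For small $\beta>0$ there is $\vartheta<1$ such that the operators $P_t=P(e^{it\cdot\Psi}\,\cdot\,)$ on $\mathcal B$ satisfy

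$$P_t^k=1_{\{|t|\le\beta\}}\zeta_t^k\Pi_t+O(\vartheta^k),\qquad \|\Pi_t\|\le C,$$

uniformly for $t\in[-\pi,\pi]^d$. Moreover, as $t\to0$,

$$\|\Pi_t-\nu(\cdot)\mathbf 1\|_{\mathcal B\to L^1}\to0,\qquad 1-\zeta_t\sim(t\cdot\Sigma t)\log(1/|t|).$$

**(c)** ([Z].) Let $T$ be ergodic and nonsingular on a $\sigma$-finite space. Let $Y_n$ be measurable maps to a separable metric space with $\operatorname{dist}(Y_n\circ T,Y_n)\to0$ in measure. If $Y_n$ converges in law under one absolutely continuous probability, it converges to the same limit under all of them.

### Verification of (H1)–(H4)

Decreasing $\eta$ if necessary, assume $\eta\le1$. Take $\beta<1/e$ so small that $|\zeta_t|\le\exp(-c_0|t|^2\log(1/|t|))$ for $|t|\le\beta$, with $c_0>0$.

The function $x\log(\mathfrak a_k/x)$ increases on $(0,\mathfrak a_k/e]$. So for $k\ge3$ and $1\le|s|\le\beta\mathfrak a_k$, we have $|s|\log(\mathfrak a_k/|s|)\ge\frac12\log k$, and hence

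$$|\zeta_{s/\mathfrak a_k}|^k\le e^{-c_0|s|/2}.$$

Substituting $t=s/\mathfrak a_k$ in (b) therefore gives

$$\int_{[-\pi,\pi]^d}|t|^j\,\|P_t^k\|\,dt\le C\mathfrak a_k^{-d-j}\qquad(j=0,\eta,2\eta).$$

Now use Fourier inversion:

$$Q_k(b)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{-it\cdot b}P_t^k\,dt .$$

The operators in (H1), (H2) and (H3) correspond to the multipliers

$$e^{-it\cdot b},\qquad e^{-it\cdot b}(e^{it\cdot a}-1),\qquad (e^{-it\cdot b}-1)(e^{it\cdot a}-1).$$

All three bounds follow from $|e^{iy}-1|\le2|y|^\eta$. Finally, $\zeta_{s/\mathfrak a_k}^k\to e^{-s\cdot\Sigma s/2}$, so the same substitution and dominated convergence give (H4).

### The map

By periodicity and invariance, $\int f\cdot f\circ T^k\,d\mu=\chi_{|k|}$, where $\chi_0=\overline{f^2}$. So Theorem 2 gives the assertion for $g=1_{\mathcal C_0}$ under $\mu|_{\mathcal C_0}$. Composing with $T$ changes the interpolated process uniformly by $O(A_n^{-1/2})$. Hence (c) extends the result to every absolutely continuous probability.

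Now let $g\in L^1(\mu)$ and $\ell_m=\sum_{k<m}1_{\mathcal C_0}\circ T^k$. By (a) and Hopf's ratio theorem, for every $\delta>0$ and almost every $x$,

$$\Big|\sum_{k<m}g(T^kx)-\mu(g)\ell_m(x)\Big|\le\delta\,\ell_m(x)+C(\delta,x)\qquad\text{for all }m.$$

Since $\ell_{Kn}/A_n$ is tight, the maximum of the left side over $m\le Kn$ is $o(A_n)$ in probability. This gives the assertion for $g$.

### The flow

An absolutely continuous initial law induces an absolutely continuous law for the first collision. Let $\mathfrak n(t)$ be the number of collisions up to time $t$. By Birkhoff's theorem for the Sinai billiard, $\mathfrak n(nt)/n\to t/\bar\tau$ locally uniformly, almost surely.

The flow process is the map process with $g=1_{\mathcal C_0}$, evaluated at time $\mathfrak n(nt)/n$. The limit of the map process is continuous on the intervals considered, so this time change gives the stated limit. ∎

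## 4. The remaining abstract case

Let $\alpha=d$ and take $I$ as in (13). Put $\xi_k=f(S_k)$, $Y_k=\sum_{j\in I,\,j\le k}\xi_j$ and $Y=Y_{Kn}$. To finish Theorem 2, we show that $\|\max_I|Y_k|\|_{L^2}=o(\sqrt{A_n})$. We use a variant of the Dedecker–Rio maximal inequality [DR], which we prove directly.

The $\sigma$-fields $\mathcal G_k=\sigma(F^k,S_k)$ decrease. Put

$$H_k=\mathbb E[Y_k\mid\mathcal G_k],\qquad \Lambda=\sum_{k\in I}\mathbb E|\xi_kH_k|,\qquad U=|Y|+\max_{k\in I}\big|\mathbb E[Y\mid\mathcal G_k]\big|.$$

We have $\mathbb EY^2\le2\sum_I\mathbb E[\xi_kY_k]\le2\Lambda$, so Doob's inequality gives $\|U\|_{L^2}\le3\sqrt{2\Lambda}$. Since $\mathbb E[Y\mid\mathcal G_k]=H_k+Y-Y_k$, we also have $|Y_k|\le U+|H_k|$. Telescoping the convex function $y\mapsto(|y|-U)_+^2$ gives

$$\max_{k\in I}(|Y_k|-U)_+^2\le2\sum_{k\in I}|\xi_k|(|Y_k|-U)_+\le2\sum_{k\in I}|\xi_kH_k|.$$

Thus $\|\max_I|Y_k|\|_{L^2}\le4\sqrt{2\Lambda}$.

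To bound $\Lambda$, fix $j<k$ in $I$ and let $v(a)=f(a)Q_j(a)\mathbf 1$. Then $\|v\|_\eta\le Cr_j$ by (H1), and $\|\bar v\|\le Cr'_j$ by (H2) and $\bar f=0$. By duality and (3),

$$\mathbb E\big|\xi_k\,\mathbb E[\xi_j\mid\mathcal G_k]\big|=\sum_b|f(b)|\,\|(Q_{k-j}*v)(b)\|_{L^1}\le C\big(r'_{k-j}r_j+r_{k-j}r'_j\big).$$

Also $\mathbb E\xi_k^2\le Cr_k$. Since $\alpha=d$, the series $\sum r'_l$ converges. Therefore

$$\Lambda\le C\sum_{j\in I}r_j+CA_n\sum_{j>t_0n}r'_j=o(A_n).\qquad∎$$
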